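# Minimum Bisection of Distance Matrices Is Hard in the Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

A minimum bisection of $n$ points is a split into two equal halves that minimizes the sum of the distances between the halves. The problem is solvable in polynomial time on the line, and Karpinski, Lingas and Sledneu asked whether this extends to higher dimensions. We show that it is strongly NP-hard already in the Euclidean plane. More generally, we determine its complexity in every fixed dimension, for every $\ell_p$ norm with rational $p$ and for every rational polyhedral norm. It is solvable in $O(n^2\log n)$ time when the space is a line or the unit ball is a parallelogram, and it is strongly NP-hard in all other cases. Both directions use the sorted partial sums with which Indyk and Silwal multiply an $\ell_1$ distance matrix by a vector.

## 1 Introduction

Let $X$ be a set of $n$ points in a normed space, with $n$ even, and let $A_{x,y}=\|x-y\|$ be its distance matrix. A *bisection* is a coloring $z\in\{\pm1\}^X$ whose entries sum to zero. The total distance between its two color classes is

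$$\operatorname{cut}(z)=\tfrac14\mathbf 1^TA\mathbf 1+\tfrac12E(z),\qquad E(z):=-\tfrac12z^TAz. \tag{1}$$

Min-Bisection asks for the bisection of smallest cut, or equivalently of smallest *energy* $E(z)$. This is the problem of dividing a dataset into two halves that resemble each other as much as possible. Up to scaling, $E(z)$ is the energy distance between the halves [SR13]. In the Euclidean plane it is also the squared $L_2$ discrepancy of $z$ with respect to halfplanes [Ale90].

For general metrics the problem is NP-hard and has a polynomial-time approximation scheme [FKK04]. Karpinski, Lingas and Sledneu [KLS12] describe the exact complexity of geometric cuts and bisections as a longstanding open problem. They solved the one-dimensional case and left higher dimensions open. We answer their question for minimum bisection:

> *In which spaces of fixed dimension can a minimum bisection be found in polynomial time?*

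Our answer has three parts:

1. hardness for the Euclidean norm and all other $\ell_p$ norms with $1<p<\infty$,
2. hardness for polyhedral norms other than the parallelogram, and
3. a polynomial-time algorithm for the parallelogram.

### 1.1 Our Results

We say that Min-Bisection is *strongly NP-hard* in a space if the following task is NP-hard. Given $n$ points with integer coordinates bounded by a polynomial in $n$, and an integer $T$, distinguish minimum cut at most $T$ from minimum cut at least $T+1$. The gap means that hardness is not caused by comparing sums of radicals. It also rules out a fully polynomial approximation scheme unless P = NP.

> *1. Min-Bisection is hard in the Euclidean plane.*

**Theorem 1.1.** *For every fixed $d\ge2$ and rational $1<p<\infty$, Min-Bisection is strongly NP-hard in $(\mathbb R^d,\ell_p)$.*

By (1), it is therefore NP-hard to find the split of a planar dataset with the least energy distance, or the balanced coloring with the least $L_2$ halfplane discrepancy.

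> *2. Three directions make a polyhedral norm hard.*

**Theorem 1.2.** *Fix a norm on $\mathbb R^d$, $d\ge2$, whose unit ball is a rational polytope other than a parallelogram. Then Min-Bisection is strongly NP-hard for this norm.*

> *3. The remaining cases are easy, for any sizes of the two parts.*

**Theorem 1.3.** *Suppose $d=1$, or $d=2$ and the unit ball is a parallelogram. For any $r$, a minimum cut with parts of sizes $r$ and $n-r$ can be found with $O(n^2\log n)$ arithmetic operations.*

| Space | Complexity | Reference | Prior work |
|---|---|---|---|
| $d=1$ | $O(n^2\log n)$ | Thm. 1.3 | $O(n^4)$ [KLS12] |
| $\ell_1,\ell_\infty$ with $d=2$ | $O(n^2\log n)$ | Thm. 1.3 | open |
| $\ell_1,\ell_\infty$ with $d\ge3$ | strongly NP-hard | Thm. 1.2 | open |
| Other polyhedral norms | strongly NP-hard | Thm. 1.2 | open |
| $\ell_p$, $1<p<\infty$, with $d\ge2$ | strongly NP-hard | Thm. 1.1 | open |

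*Table 1: Min-Bisection in fixed dimension.*

We do not treat the maximization problems in [KLS12], or norms outside these two families.

**Techniques.** Indyk and Silwal [IS22] compute $Az$ for the $\ell_1$ norm by exchanging the order of summation, sorting each coordinate, and keeping partial sums along the sorted order. Applied to $z^TAz$, the same steps express the energy as a weighted sum of squared partial sums of $z$. With two sorted orders, these partial sums are the arc flows in a network. With three, they can encode any graph.

The Euclidean norm is an average over all directions, so any two gadgets interact. We build the instance from close pairs of points, each of which acts as a spin. Each vertex of a graph becomes a long row of such pairs. The rows are arranged to be rigid and nearly invisible to one another. An edge is created by slightly tilting one pair in each of two rows, in a direction that has no leading-order effect within a row.

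**Notation.** We write $[k]=\{1,\dots,k\}$. For any zero-sum vector $z$ indexed by points, $E(z)=-\sum_{\{x,y\}}z_xz_y\|x-y\|$. All reductions start from Max-Cut on a simple graph $G$ with vertex set $[k]$ and $m$ edges, which is NP-hard [GJS76]. We assume that $G$ has no isolated vertices and that $k$ is larger than a suitable constant. The letters $C,c$ denote positive constants that depend only on the norm and may change from line to line.

### 1.2 Related Works

**Geometric cuts.** The closest earlier work is [KLS12], whose dynamic program charges each gap between consecutive points on the line. To our knowledge, neither a polynomial-time algorithm nor a hardness result was known for Min-Bisection in any fixed dimension $d\ge2$.

**Partial sums.** We take the sorted partial-sum view of a distance matrix from [IS22], which concerns linear algebra and does not consider cuts. The resulting identity for the energy (Lemma 2.1) is classical in statistics and discrepancy theory [SR13, Ale90]. Our flow algorithm is an instance of minimizing a sum of two laminar convex functions [Mur03]. The jump in complexity between two and three directions has a counterpart in discrete tomography [GGP99].

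**Spin systems.** Rigid chains of spins are a standard device in hardness proofs for Ising models; see [Bar82]. Planar hardness was recently shown for subset selection with kernels that decay with distance [EPD26a, EPD26b]. Our kernel grows with distance, and the main task is to cancel its long-range part.

## 2 A Polynomial-Time Algorithm for $\ell_1$ in the Plane

We begin with the identity that is used throughout.

**Lemma 2.1.** *Let $t_x$ be real numbers, let $\sum_xz_x=0$, and put $S(t)=\sum_{x:\,t_x\le t}z_x$. Then*

$$-\sum_{\{x,y\}}z_xz_y|t_x-t_y|=\int_{\mathbb R}S(t)^2\,dt .$$

*Proof.* The distance $|t_x-t_y|$ is the measure of the thresholds $t$ that separate $t_x$ from $t_y$. Exchange the sum and the integral. Over the pairs separated by $t$, the products $z_xz_y$ sum to $S(t)\cdot(-S(t))$. ∎

For parts of sizes $r$ and $n-r$, suppose that $F$ of the first $j$ points in a sorted order belong to the first part. The number of cut pairs that cross the $j$th gap is then

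$$c_j(F)=F(n-r-j+F)+(j-F)(r-F)=2F^2+(n-2r-2j)F+jr,$$

which is convex in $F$.

**Algorithm 1: Minimum cut for $\ell_1$ in the plane**

1. For $i=1,2$, sort $X$ by the $i$th coordinate. Let $\pi^i(x)$ be the position of $x$, and let $g_{i,j}$ be the length of the $j$th gap.
2. Create nodes $u_1,\dots,u_n$ and $v_1,\dots,v_n$.
3. For $j<n$, add an arc $u_{j+1}\to u_j$ on which flow $F$ costs $g_{1,j}c_j(F)$, and an arc $v_j\to v_{j+1}$ on which it costs $g_{2,j}c_j(F)$.
4. For each $x$, add an arc $u_{\pi^1(x)}\to v_{\pi^2(x)}$ of capacity $1$ and cost $0$.
5. Find a cheapest integral flow of value $r$ from $u_n$ to $v_n$. Output the points whose arcs carry flow.

*Proof of Theorem 1.3.* A linear map turns a parallelogram norm into $\ell_1$, and the line is a special case.

Integral flows of value $r$ correspond to subsets $P\subseteq X$ of size $r$. By conservation, the flow on $u_{j+1}\to u_j$ counts the members of $P$ among the first $j$ points of the first order. The flow on $v_j\to v_{j+1}$ does the same for the second order. Hence the cost of the flow equals the cut of $P$.

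The network is acyclic, has $O(n)$ arcs, and has convex costs. The successive shortest path algorithm for convex costs [AMO93, Ch. 14] finds an optimal integral flow in $r$ unit augmentations. Each augmentation is one run of Dijkstra's algorithm with node potentials and takes $O(n\log n)$ operations. ∎

## 3 Lower Bounds for Polyhedral Norms

### 3.1 Encodings and Dipoles

All our reductions have the following form.

**Definition 3.1.** A point set *encodes $G$ with unit $\theta>0$* if there are a number $E_0$ and bisections $z^\sigma$, indexed by $\sigma\in\{\pm1\}^k$, such that:

- **(E1)** $\big|E(z^\sigma)-E_0-\theta\sum_{ij\in G}\sigma_i\sigma_j\big|\le\theta/2$ for all $\sigma$.
- **(E2)** Every other bisection $z$ has $E(z)\ge E(z^\sigma)+\theta$ for all $\sigma$.

**Lemma 3.2.** *Suppose that an encoding of $G$ with at least $k$ points can be built in polynomial time. Suppose that its coordinates are rational, and that their magnitudes, a common denominator and $1/\theta$ are polynomially bounded in $k$. Suppose also that $E_0$ and $\theta$ can be approximated to any inverse polynomial accuracy in polynomial time. Then Min-Bisection is strongly NP-hard.*

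*Proof.* If $\sigma$ cuts $b$ edges, then $\sum_{ij\in G}\sigma_i\sigma_j=m-2b$. So the minimum energy is at most $E_0+\theta(m-2b+\frac12)$ if $G$ has a cut of size at least $b$. Otherwise it is at least $E_0+\theta(m-2b+\frac32)$.

By (1), the two cases differ in cut value by at least $\theta/2$. Scale by a polynomial factor so that the coordinates become integers and this difference is at least $10$. A suitable integer $T$ can then be computed. ∎

A *dipole* with center $o$ and direction $v$ is the pair $\{o+\delta v,\,o-\delta v\}$, where $\delta$ is a small number common to all dipoles. Our instances are unions of dipoles.

The *charge* of a dipole is the sum of its two colors. A coloring is *locked* if all charges are zero, and every locked coloring is a bisection. In a locked coloring, the *spin* of a dipole is the color of $o+\delta v$.

### 3.2 Proof of Theorem 1.2

**Reduction to the plane.** Let $d\ge3$, and restrict the norm to the first three coordinates. Take a facet $F$ of the resulting unit ball and two edges of $F$ with a common vertex. Let $F_a,F_b$ be the other facets through these edges, and let $a,b$ be rational points interior to the edges.

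The plane through $0,a,b$ crosses both edges transversally. Its intersection with the ball therefore has three consecutive sides that pass through the relative interiors of $F_a$, $F$ and $F_b$. If this section were a parallelogram, the first and third sides would be antipodal, which forces $F_b=-F_a$. That is impossible, because $F_a$ and $F_b$ share a vertex. We may thus assume $d=2$.

A centrally symmetric polygon is a Minkowski sum of segments. Applying this to the dual ball gives

$$\|u\|=\sum_{j=1}^J|\varphi_j(u)|$$

for pairwise non-proportional rational linear forms $\varphi_j$. Here $J\ge3$, since the ball is not a parallelogram. Choose rational coordinates $(x,y)$ in which $\varphi_1=c_1x$, $\varphi_2=c_2y$ and $\varphi_3=c_3(x+y)$, with $c_1,c_2,c_3>0$.

**The centers.** Introduce a variable $\gamma_e$ for each edge $e$. For a vertex $i$ with incident edges $e_1,\dots,e_h$, introduce variables $a_{i,1},\dots,a_{i,h}$ and the centers

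$$P_{i,l}=(a_{i,l},\ \gamma_{e_l}-a_{i,l})\quad(l\le h),\qquad Q_{i,l}=(a_{i,l},\ \gamma_{e_{l+1}}-a_{i,l+1})\quad(l<h).$$

A form $\lambda x+\lambda'y$ takes the values

$$(\lambda-\lambda')a_{i,l}+\lambda'\gamma_{e_l}\ \text{ at }P_{i,l},\qquad \lambda a_{i,l}-\lambda'a_{i,l+1}+\lambda'\gamma_{e_{l+1}}\ \text{ at }Q_{i,l}.$$

Comparing coefficients, the only values that agree identically are the following:

- $\varphi_1$ agrees on $P_{i,l}$ and $Q_{i,l}$.
- $\varphi_2$ agrees on $Q_{i,l}$ and $P_{i,l+1}$.
- $\varphi_3$ agrees on the two $P$-centers that belong to the same edge.

Call the pairs of the first two kinds *links*. The links of vertex $i$ form a path $P_{i,1},Q_{i,1},P_{i,2},\dots,P_{i,h}$.

Every other coincidence is the vanishing of one of $O(m^2)$ nonzero linear forms in the variables. Assign the variables one at a time. Each form excludes at most one value of its last variable, so integers of size $O(m^2)$ avoid all these coincidences. Unequal values of any $\varphi_j$ at the centers then differ by at least a constant $\rho>0$.

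Place a dipole at each center, with $\delta=m^{-3}$ and direction $v=(D+1,-D)$. Here $D=O(m)$ is an integer with $\min(c_1,c_2)D\ge(m+1)c_3$. For each $j$, the projections of the points under $\varphi_j$ form clusters, one for each value at the centers. Consecutive clusters are separated by gaps of length at least $\rho/2$.

**Bisections that are not locked.** Take the first dipole of nonzero charge along some vertex path. If it is $P_{i,1}$, it is alone in its $\varphi_2$-cluster. Otherwise it shares a cluster with only its predecessor, whose charge is zero.

In both cases some cluster has total charge $\pm2$. The partial sum then has absolute value at least $2$ on one of the two adjacent gaps. That gap is bounded, because the colors sum to zero. Lemma 2.1 gives $E\ge2\rho$.

**Locked bisections.** Now the partial sums vanish between clusters. By Lemma 2.1, a $\varphi_j$-cluster contributes $2\delta|\varphi_j(v)|$ times the square of the sum of its spins. The total energy is $O(1/m)$, far below $2\rho$. Up to a constant independent of the spins, it equals

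$$4\delta\Big(c_1(D+1)\sum_{\varphi_1\text{-links}}ss'+c_2D\sum_{\varphi_2\text{-links}}ss'+c_3\sum_{\text{edges}}ss'\Big),$$

where $s,s'$ are the two spins of the pair.

Let $\theta=4\delta c_3$. Let $z^\sigma$ give spin $\sigma_i$ to every $P_{i,l}$ and spin $-\sigma_i$ to every $Q_{i,l}$. Then (E1) holds with no error.

Any other locked coloring has a link with equal spins. This costs at least $2(m+1)\theta$, while the edge terms vary by at most $2m\theta$. Hence (E2) holds, and Lemma 3.2 finishes the proof. ∎

## 4 Lower Bounds for $\ell_2$ and $\ell_p$

It suffices to prove Theorem 1.1 for $d=2$. This section treats $p\ge2$. Appendix A treats $1<p<2$ using the same two lemmas.

Write $\Phi(u)=\|u\|_p$ and $g(t)=(1+|t|^p)^{1/p}$, so that

$$g''(t)=(p-1)|t|^{p-2}(1+|t|^p)^{1/p-2}.$$

The functions $g(t)$ and $\frac12\int|t-\tau|g''(\tau)\,d\tau$ have the same derivative, and both equal $1$ at $t=0$. By homogeneity,

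$$\Phi(x,y)=\tfrac12\int_{\mathbb R}|y-\tau x|\,g''(\tau)\,d\tau. \tag{2}$$

The Hessian of $\Phi$ at $u$ annihilates $u$. For $u$ off the coordinate axes, this gives

$$v^T\nabla^2\Phi(u)\,w=\kappa(u)\det(u,v)\det(u,w),\qquad \kappa(u)=\frac{(p-1)|u_1u_2|^{p-2}}{\Phi(u)^{2p-1}}. \tag{3}$$

### 4.1 Locking the Dipoles

**Lemma 4.1.** *Let $1<p<\infty$. Consider $M$ dipoles whose centers have pairwise $\ell_\infty$ distance at least $\eta$ and whose directions satisfy $\|v\|_\infty\le2$. Suppose $\delta\le c\eta/M^4$ for a small enough constant $c$. Then every bisection that is not locked has energy at least $\delta$ more than every locked one.*

*Proof.* Let $q$ be the vector of charges, placed at the centers. Moving each point to its center changes the energy by at most $CM^2\delta$. It therefore suffices to show that $E(q)\ge c'\eta/M^2$ whenever $q\ne0$, for some constant $c'>0$.

Put $\rho=\eta/(8M^2)$, and let $(x,y)$ be the difference of two centers. If $|x|\ge\eta/4$, the set of $\tau\in[1,2]$ with $|y-\tau x|<\rho$ has measure at most $1/M^2$. If $|x|<\eta/4$, then $|y|\ge\eta$ and this set is empty.

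So for at least half of the $\tau\in[1,2]$, the projections $y-\tau x$ of the centers are pairwise at least $\rho$ apart. For such $\tau$, the partial sum is $\pm2$ on the gap after the first nonzero charge. By Lemma 2.1 the projected energy is at least $4\rho$ for these $\tau$, and it is nonnegative for all $\tau$. Now integrate using (2), noting that $g''$ is bounded below on $[1,2]$. ∎

For a locked coloring with spins $s$, direct expansion gives

$$E=E_{\rm self}+\sum_{\text{pairs of dipoles}}ss'J,\qquad E_{\rm self}=\sum_{\text{dipoles}}2\delta\,\Phi(v).$$

For two dipoles with directions $v,w$ whose centers differ by $u$, the coupling is

$$J=\Phi(u+\delta(v+w))+\Phi(u-\delta(v+w))-\Phi(u+\delta(v-w))-\Phi(u-\delta(v-w)). \tag{4}$$

### 4.2 Rigid Rows

Each vertex $i\in[k]$ receives a row of dipoles. They are indexed by $(i,a)$, where $a\in\{t,\,t+\eta: t\in[N]\}$, so there are $M=2kN$ dipoles in all. We call the two dipoles $(i,t)$ and $(i,t+\eta)$ a *dimer*. Each edge $e$ is assigned its own column $t_e\in[N]$.

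A spin vector is *paired* if $s_{i,t+\eta}=-s_{i,t}$ for all $i,t$. It is *regular* if, in addition, $s_{i,t}=\sigma_i$ does not depend on $t$. For $0<\beta\le1$, define

$$R(s)=\sum_i\sum_{a<a'}s_{i,a}s_{i,a'}\,|a-a'|^{-\beta}.$$

This takes the same value $R_0$ on all regular vectors.

**Lemma 4.2.** *Suppose the hypotheses of Lemma 4.1 hold, $\eta^{-\beta}\ge4M^2$, and $0<\omega\le\beta\eta^2/(16m)$. Suppose that locked colorings have energy $E_{\rm self}+\Gamma(R(s)+Y(s))$, where $0<\Gamma\le\delta$ and*

- **(Y1)** *$|Y(s)|\le\eta^{-\beta}/2$ for all $s$;*
- **(Y2)** *$\big|Y(s)-\omega\sum_{e=ij\in G}s_{i,t_e}s_{j,t_e}\big|\le\omega/2$ for all paired $s$.*

*Then the dipoles encode $G$ with unit $\Gamma\omega$ and $E_0=E_{\rm self}+\Gamma R_0$.*

*Proof.* Let $z^\sigma$ be the regular colorings. Condition (Y2) gives (E1), and it shows that $R+Y\le R_0+(m+\frac12)\omega$ on regular vectors. For (E2), Lemma 4.1 handles the bisections that are not locked. Two cases remain.

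*The vector $s$ is not paired.* Each dimer with equal spins adds $2\eta^{-\beta}$ to $R$. The terms of $R$ that are not within a dimer have total absolute value at most $M^2$. Hence

$$R+Y\ge R_0+2\eta^{-\beta}-2M^2-\tfrac12\eta^{-\beta}\ge R_0+\eta^{-\beta},$$

which exceeds the value of every regular vector by more than $\omega$.

*The vector $s$ is paired but not regular.* Two dimers in one row at distance $D=|t-t'|\ge1$ contribute

$$-s_{i,t}s_{i,t'}\big[(D+\eta)^{-\beta}+(D-\eta)^{-\beta}-2D^{-\beta}\big].$$

The bracket is positive by convexity. For $D=1$ it is at least $\beta\eta^2/8$ by Taylor's theorem. Some two adjacent dimers disagree, so $R\ge R_0+\beta\eta^2/4\ge R_0+4m\omega$. By (Y2), $R+Y\ge R_0+(3m-\frac12)\omega$. This exceeds the value of every regular vector by at least $\omega$. ∎

### 4.3 The Case $p\ge2$

**Derivative bounds.** Set $\alpha=\frac12$ if $p=2$, and $\alpha=\min(p-2,\frac12)$ if $p>2$. Let $\mu(u)=\min(|u_1|,|u_2|)$. When $\mu(u)>0$, all partial derivatives of order $j\in\{3,4\}$ satisfy

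$$|\partial^j\Phi(u)|\le C\,\|u\|_\infty^{-1-\alpha}\,\mu(u)^{\alpha+2-j}. \tag{5}$$

To see this, assume $|u_2|\le|u_1|$ and write $\Phi(u)=|u_1|g(t)$ with $t=u_2/u_1$. A partial derivative of order $j$ is at most $C|u_1|^{1-j}\max_{l\le j}|g^{(l)}(t)|$. The maximum is $O(1)$ for $p=2$ and $O(1+|t|^{p-j})$ for $p>2$. In both cases it is $O(|t|^{\alpha+2-j})$, which gives (5).

We also use $\kappa(u)\le C\|u\|_\infty^{-3}$, which follows from (3) because $p\ge2$.

**The construction.** Take $\beta=1$ and

$$L=k^7,\qquad Q=L^{\lceil2/\alpha\rceil},\qquad H=Q^2,\qquad H'=H+\tfrac1{2k},\qquad N=mLH,$$

$$M=2kN,\qquad \eta=\frac1{4M^2},\qquad K=\frac{\eta Q}{L},\qquad \delta=\eta^6,\qquad \omega=\frac{K^2}{H'}.$$

These parameters and their inverses are polynomially bounded in $k$. They satisfy

$$Q\ge L^4,\qquad H^\alpha\ge L^4,\qquad \frac{\eta^2}{2L^2}\le\omega\le\frac{\eta^2}{L^2}.$$

Number the edges $e=1,\dots,m$ and set $t_e=eLH$.

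Let $\xi=(1,1)$ and $\zeta=(1,-1)$. The dipole $(i,a)$ has center $a\xi+iH'\zeta$ and direction $\zeta+\lambda_{i,a}\xi$. For each edge $e=ij$ with $i<j$, set the two *tilts*

$$\lambda_{i,t_e}=K,\qquad \lambda_{j,t_e}=(j-i)K.$$

All other tilts are zero. Since $kK\le1$, the hypotheses of Lemma 4.1 hold.

Let $\kappa_0=\kappa(\xi)=\kappa(\zeta)>0$ and $\Gamma=16\kappa_0\delta^2$, and define

$$B(u;v,w)=\frac{v^T\nabla^2\Phi(u)\,w}{4\kappa_0}.$$

The numerical conditions on $\eta$, $\omega$ and $\Gamma$ in Lemma 4.2 hold. It remains to verify (Y1) and (Y2).

**Positions across rows.** Two centers in different rows differ by $u=x\xi+b\zeta=(x+b,\,x-b)$. Here $x$ is within $\eta$ of an integer, and $b=(i-i')H'$ is at distance at least $1/(2k)$ from every integer. Thus $\|u\|_\infty\ge H$ and $\mu(u)\ge1/(4k)$.

Fix a dimer $(i,t)$ and another row $i'$. For $t'\in[N]$, let $\mu_{t'}$ be the minimum of $\mu(x\xi+b\zeta)$ over $|x-(t-t')|\le\eta$. Then $\mu_{t'}\ge\frac12\min_\pm|t-t'\pm b|$. As $t'$ varies, the numbers $t-t'\pm b$ form two progressions of step $1$ that stay at least $1/(2k)$ from zero. Therefore

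$$\sum_{t'}\mu_{t'}^{\alpha-2}\le Ck^2,\qquad \sum_{t'}\mu_{t'}^{\alpha-1}\le C(k+N^\alpha)\le CN^\alpha. \tag{6}$$

**Linearizing the couplings.** By (5), third derivatives of $\Phi$ are at most $C/\eta^2$ within distance $4\delta$ of any difference of two centers. Taylor's theorem applied to (4) gives

$$J/\Gamma=B(u;v,w)+O(\delta/\eta^2).$$

Summed over all pairs, the error is $O(M^2\eta^4)=O(\eta^3)=o(\omega)$.

Within a row, $u=x\xi$ and $\det(u,\zeta+\lambda\xi)=-2x$ for every tilt $\lambda$. By (3), $B=1/|x|$. So the terms within rows sum to exactly $R(s)$.

Thus $Y(s)$ is the sum of $ss'B$ over pairs in different rows, plus an error $o(\omega)$. Each such $B$ is $O(1/H)$, which proves (Y1).

Now let $s$ be paired. We expand $B(u;\zeta+\lambda\xi,\zeta+\lambda'\xi)$ bilinearly and consider three kinds of terms.

**Terms with no tilt.** Two dimers in different rows contribute, up to sign, a second difference with step $\eta$ of $x\mapsto B(x\xi+b\zeta;\zeta,\zeta)$. By (5) with $j=4$, its absolute value is at most $C\eta^2H^{-1-\alpha}\mu_{t'}^{\alpha-2}$.

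There are at most $k^2N$ choices of $(i,t,i')$, and $N\le k^2LH$. By (6), the total is at most

$$Ck^4N\eta^2H^{-1-\alpha}\le Ck^6L\eta^2H^{-\alpha}\le Ck^6\eta^2L^{-3}\le C\omega/k .$$

**Terms with one tilt.** A tilted dipole and a dimer in another row contribute the tilt times a first difference with step $\eta$ of $x\mapsto B(x\xi+b\zeta;\xi,\zeta)$. By (5) with $j=3$, this is at most $C\,kK\,\eta H^{-1-\alpha}\mu_{t'}^{\alpha-1}$ in absolute value.

There are at most $k^2$ tilted dipoles and $k$ rows, and $N^\alpha\le kL^{1/2}H^\alpha$. By (6), the total is at most

$$\frac{Ck^5L^{1/2}K\eta}{H}\le \frac{Ck^5L^{3/2}}{Q}\,\omega\le C\omega/k .$$

**Terms with two tilts.** The two tilted dipoles of an edge $e=ij$ differ by $u=\pm(j-i)H'\zeta$. By (3), their coupling is

$$\frac{K\cdot(j-i)K}{(j-i)H'}=\omega .$$

These pairs contribute exactly $\omega\sum_{e=ij}s_{i,t_e}s_{j,t_e}$.

Two tilted dipoles of different edges have $|x|\ge LH$ and $|b|\le2kH$. By (3), their coupling is at most

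$$\frac{C(kK)^2(kH)^2}{(LH)^3}\le \frac{Ck^4}{L^3}\,\omega .$$

There are at most $k^4$ such pairs, so their total is at most $C\omega/k$.

**Conclusion.** All error terms together are $o(\omega)$, so (Y2) holds for large $k$. By Lemma 4.2, the dipoles encode $G$ with unit $\Gamma\omega$. The coordinates are rational with a polynomially bounded common denominator. The numbers $E_0$ and $\Gamma\omega$ are explicit sums of polynomially many radicals, so they can be approximated as required. Lemma 3.2 proves Theorem 1.1 for $p\ge2$. ∎

## References

[Ale90] R. Alexander. Geometric methods in the study of irregularities of distribution. *Combinatorica* 10, 1990.

[AMO93] R. Ahuja, T. Magnanti, J. Orlin. *Network Flows*. Prentice Hall, 1993.

[Bar82] F. Barahona. On the computational complexity of Ising spin glass models. *J. Phys. A* 15, 1982.

[EPD26a] M. Emmerich, K. Pereverdieva, A. Deutz. Maximum Solow–Polasky diversity subset selection is NP-hard even in the Euclidean plane. arXiv:2604.19484, 2026.

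[EPD26b] M. Emmerich, K. Pereverdieva, A. Deutz. On the complexity of minimum Riesz $s$-energy subset selection in Euclidean and ultrametric spaces. arXiv:2605.04715, 2026.

[FKK04] W. Fernandez de la Vega, M. Karpinski, C. Kenyon. Approximation schemes for metric bisection and partitioning. *SODA*, 2004.

[GGP99] R. Gardner, P. Gritzmann, D. Prangenberg. On the computational complexity of reconstructing lattice sets from their X-rays. *Discrete Math.* 202, 1999.

[GJS76] M. Garey, D. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1, 1976.

[IS22] P. Indyk, S. Silwal. Faster linear algebra for distance matrices. *NeurIPS*, 2022.

[KLS12] M. Karpinski, A. Lingas, D. Sledneu. Optimal cuts and bisections on the real line in polynomial time. arXiv:1207.0933, 2012.

[Mur03] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.

[SR13] G. Székely, M. Rizzo. Energy statistics: a class of statistics based on distances. *J. Statist. Plann. Inference* 143, 2013.

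## A Omitted Lower Bound for $1<p<2$

In this range, dipoles on a common axis-parallel line can interact at order $\delta^p$. All other interactions have order $\delta^2$, so no cancellation between rows is needed.

**The construction.** Take $\beta=p-1$, $N=m$, $t_e=e$ and $M=2km$. Set

$$\eta=(2M)^{-\lceil2/\beta\rceil},\qquad \omega=\frac{\beta\eta^2}{16m},\qquad \delta=\eta^{\lceil7/(2-p)\rceil},\qquad \Gamma=\frac{2(2\delta)^p}{p}.$$

For each edge $e=ij$, compute a rational $\lambda_e\in[0,1]$ with

$$\Big|\frac{\lambda_e^p}{|i-j|^\beta}-\omega\Big|\le\frac{\omega}{4m}.$$

These numbers can share a polynomially bounded denominator, because $\lambda\mapsto\lambda^p$ is $2$-Lipschitz on $[0,1]$.

The dipole $(i,a)$ has center $(a,i)$ and direction $(\lambda_{i,a},1)$. For each edge $e=ij$ we set $\lambda_{i,e}=\lambda_{j,e}=\lambda_e$, and all other tilts are zero. The numerical hypotheses of Lemmas 4.1 and 4.2 hold for large $k$.

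**The couplings.** For $|x|\ge\eta/2$ and $|y|\le4\delta$, we have

$$\Phi(x,y)=|x|+\frac{|y|^p}{p|x|^\beta}+O(\delta^2/\eta). \tag{7}$$

The same holds with the coordinates exchanged. Consider two dipoles with tilts $\lambda,\lambda'$. In (4) we have $v+w=(\lambda+\lambda',2)$ and $v-w=(\lambda-\lambda',0)$. There are three cases.

- *Same row, $u=(x,0)$.* When (7) is substituted into (4), the linear terms cancel. This leaves $J=\Gamma|x|^{-\beta}+O(\delta^2/\eta^2)$.

- *Same vertical line, $u=(0,y)$.* The linear terms cancel again, and
$$J=\frac{2\delta^p}{p|y|^\beta}\big(|\lambda+\lambda'|^p-|\lambda-\lambda'|^p\big)+O(\delta^2/\eta).$$
The main term vanishes unless both dipoles are tilted. In that case they belong to one edge $e=ij$, and the main term equals $\Gamma\lambda_e^p/|i-j|^\beta$.

- *All other pairs.* Both coordinates of $u$ are at least $\eta$ in absolute value. By (3), the Hessian is $O(1/\eta)$ within distance $4\delta$ of $u$. Hence $J=O(\delta^2/\eta)$.

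The main terms within rows sum to $\Gamma R(s)$. After division by $\Gamma$, the error terms sum to

$$O(M^2\delta^{2-p}/\eta^2)=O(M^2\eta^5)=O(\eta^4).$$

Since $m\le1/\eta$, we have $\omega\ge\beta\eta^3/16$, so this is at most $\omega/4$ for large $k$. Rounding the $\lambda_e$ adds at most another $\omega/4$.

Therefore the inequality in (Y2) holds for every $s$, and it implies (Y1). Lemmas 4.2 and 3.2 complete the proof of Theorem 1.1. ∎
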